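\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath}
\usepackage{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\bR}{\mathbb{R}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cX}{\mathcal{X}}
\DeclareMathOperator{\Diff}{Diff}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\tr}{tr}

\begin{document}
\title[Equidistribution, one function at a time]{Generic equidistribution for area-preserving surface maps, one test function at a time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Prasad's theorem that periodic orbits equidistribute for a $C^\infty$-generic area-preserving diffeomorphism of a closed surface, and of its refinement to monotone Hamiltonian isotopy classes. Like the original, the proof starts from the Weyl law for spectral invariants. It then uses only one-parameter perturbations and the Hahn--Banach theorem. Parametric transversality and the Marques--Neves--Song lemma on Lipschitz functions are not needed.
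\end{abstract}

\maketitle

\section{Introduction}

\subsection{Statement of main results}
How evenly do the periodic orbits of a typical conservative map fill its phase space? For surfaces, Prasad \cite{Pra} showed that suitable averages of periodic orbits converge to the area measure. The purpose of this note is to give a simpler proof.

Throughout, $\Sigma$ is a closed connected oriented surface, and $\omega$ is an area form with $\int_\Sigma\omega=1$. The group $\Diff(\Sigma,\omega)$ of area-preserving diffeomorphisms carries the $C^\infty$ topology. A set is \textbf{residual} if it contains a countable intersection of open dense sets.

\begin{thm}[Prasad]\label{thm:generic}
The maps admitting an equidistributed sequence of orbit sets form a residual subset of $\Diff(\Sigma,\omega)$.
\end{thm}

\begin{thm}[Prasad]\label{thm:main}
In the Hamiltonian isotopy class of any monotone map, the maps admitting an equidistributed sequence of orbit sets form a residual subset.
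\end{thm}

Monotone maps are defined in \S\ref{subsec:torus}. The identity is one of them, so Theorem \ref{thm:main} covers Hamiltonian diffeomorphisms. Herman's work on Diophantine translations of the torus \cite{Her} shows that Theorem \ref{thm:main} fails for some non-monotone classes.

The remaining terms have the following meaning. For a periodic orbit $S$, let $|S|$ be its period and $S(f)$ the sum of a function $f$ over its points. An \textbf{orbit set} is a nonempty finite formal sum $\cO=\sum a_kS_k$ of simple periodic orbits with real coefficients $a_k>0$. We put $|\cO|=\sum a_k|S_k|$ and $\cO(f)=\sum a_kS_k(f)$. A sequence $\cO_N$ is \textbf{equidistributed} if
\[
\cO_N(f)/|\cO_N|\longrightarrow\int_\Sigma f\omega\qquad\text{for all }f\in C^\infty(\Sigma).
\]
As in \cite{Iri21,Pra}, the weights can be traded for repetitions.

\begin{cor}\label{cor:orbits}
Every map in the residual sets above has periodic orbits $S_1,S_2,\dots$ such that
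\[
\frac{S_1(f)+\dots+S_n(f)}{|S_1|+\dots+|S_n|}\longrightarrow\int_\Sigma f\omega\qquad\text{for all }f\in C^\infty(\Sigma).
\]
\end{cor}

\subsection{Outline of proofs}
The proof in \cite{Pra} follows a scheme of Marques--Neves--Song \cite{MNS} and Irie \cite{Iri21}, in which $N$ test functions are handled simultaneously by an $N$-parameter family of perturbations. The Sard--Smale theorem makes almost every member of the family nondegenerate, so that derivatives of spectral invariants can be computed from orbit sets. A lemma on Lipschitz functions then finds $N+1$ limits of gradients with a small convex combination, and a compactness argument yields an orbit set of a single map. We replace this scheme by two observations.

The first is that \emph{convexity can be postponed until after the Baire category argument}. By the Hahn--Banach theorem, a map has an equidistributed sequence of orbit sets as soon as every function $f$ with $\int f\omega>0$ has a positive sum over some periodic orbit. This amounts to countably many conditions, each involving one function and one orbit. Each condition can be arranged by composing the map with the Hamiltonian flow of $f$ for a short time.

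The second is that \emph{a one-sided bound on the derivative of a spectral invariant holds at every map, degenerate or not}. Suppose that a perturbation has negative integral over all closed orbits of period at most $d$. Birkhoff averaging bounds it above by a coboundary plus a function vanishing near these orbits. The coboundary is an infinitesimal conjugation, and the other term does not affect the orbits. So the spectral invariant of degree $d$ cannot increase to first order. The Weyl law, on the other hand, forces it to increase when $d$ is large.

We make no attempt to simplify the Weyl law itself. It is due to Cristofaro-Gardiner--Prasad--Zhang \cite{CGPZ} and to Edtmair--Hutchings \cite{EH} (together with \cite{CGPPZ}), and we quote it, as \cite{Pra} does. Our argument is modelled on Irie's proof of generic density \cite{Iri15}; see also the survey \cite{Iri25}. Lemma \ref{lem:constant} and the use of nondegenerate orbits in the Baire argument come from there. Lemma \ref{lem:derivative} is a one-sided substitute for the derivative formula in \cite{Pra}, in the spirit of the deformation lemma of min-max theory. The averaging in its proof is a standard device of ergodic theory, and separating cycles by Hahn--Banach is familiar from Sullivan \cite{Sul}.

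An independent proof by Edtmair--Yao, also based on a Weyl law, is reported in \cite{Pra}. The theorem has since been extended to surfaces with boundary \cite{PP}, punctured spheres \cite{Zho}, and hypersurfaces near rational stable ones \cite{CEP}. Spectral invariants have been used to produce invariant measures in \cite{Vic}, and periodic orbits with controlled statistics in \cite{CST}. For anisotropic minimal hypersurfaces, De Rosa--Halavati \cite{DH} avoid the Lipschitz lemma in another way, by integrating by parts over the parameter space; they retain multi-parameter families and transversality.

\subsection{Organization of the paper}
In \S\ref{sec:prelim} we fix notation and quote the properties of spectral invariants. Four lemmas are stated in \S\ref{sec:lemmas}. The main results are deduced from them in \S\ref{sec:equi}, and the lemmas are proved in \S\ref{sec:proofs}.

\section{Preliminaries}\label{sec:prelim}

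\subsection{Maps and orbits}
For $f\in C^\infty(\Sigma)$, define $X_f$ by $\omega(X_f,\cdot)=df$, and let $\phi_f^s$ be its flow. A periodic orbit $S=\{x_1,\dots,x_k\}$ of $\phi$ is \textbf{simple} if its points are distinct. It is \textbf{nondegenerate} if $\det(I-D\phi^k(x_1))\neq0$. By the implicit function theorem, a nondegenerate simple orbit persists, and moves continuously, under small perturbations of $\phi$.

\subsection{The mapping torus}\label{subsec:torus}
For $\phi\in\Diff(\Sigma,\omega)$, let
\[
M_\phi=[0,1]_t\times\Sigma\,/\,(1,x)\sim(0,\phi(x)).
\]
The vector field $\partial_t$ and the forms $dt$ and $\omega$ descend to a vector field $R$ and closed forms $dt$ and $\omega_\phi$ on $M_\phi$.

We call $\phi$ \textbf{monotone} if $[\omega_\phi]\in H^2(M_\phi;\bR)$ is a real multiple of a rational class. This is the definition in \cite{CGPZ}; such maps are called rational in \cite{EH,Edt}. It includes all maps that are monotone in the sense of \cite{Pra}, since for those a nonzero multiple of $[\omega_\phi]$ is integral. Monotonicity is invariant under Hamiltonian isotopy. Monotone maps are dense in $\Diff(\Sigma,\omega)$ \cite[Lemma 5.4]{CGPZ}, because a small symplectic isotopy can change $[\omega_\phi]$ by any small class that vanishes on the fiber.

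For $H\in C^\infty(M_\phi)$, let $X_H$ be the vertical vector field which is the Hamiltonian vector field of $H$ on each fiber. Set
\[
\omega_H=\omega_\phi+dH\wedge dt,\qquad R_H=R+X_H .
\]
Then $R_H$ is the unique vector field in $\ker\omega_H$ with $dt(R_H)=1$. In particular, its closed orbits have integer periods. For $u\in C^\infty(M_\phi)$ we have
\begin{equation}\label{eq:contraction}
\iota_{X_u}\omega_H=du-(R_Hu)\,dt,
\end{equation}
since the two sides agree on vertical vectors and both vanish on $R_H$.

\subsection{Spectral invariants}
Given $1$-cycles $\alpha,\beta$ in $M_\phi$ and an integral $2$-chain $W$ with $\partial W=\alpha-\beta$, define the \textbf{action}
\[
\cA_H(\alpha,W)=\int_W\omega_\phi+\int_\alpha H\,dt .
\]
Let $\Spec_d(H)$ be the set of these numbers when $\alpha$ is a sum of closed orbits of $R_H$ and $\beta$ is a sum of closed orbits of $R$. Each sum is required to have total period $d$, and repetitions are allowed.

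Suppose that $H_s$, $\alpha_s$ and $\beta_s$ vary smoothly, with $\xi$ and $\eta$ the velocities of $\alpha_s$ and $\beta_s$. Extend $W$ to chains $W_s$ by adding the cylinders swept out. Stokes' theorem gives
\begin{equation}\label{eq:variation}
\frac{d}{ds}\cA_{H_s}(\alpha_s,W_s)=\int_{\alpha_s}\iota_\xi\omega_{H_s}-\int_{\beta_s}\iota_\eta\omega_\phi+\int_{\alpha_s}\partial_sH_s\,dt .
\end{equation}
The first two terms vanish when $\alpha_s$ is tangent to $R_{H_s}$ and $\beta_s$ is tangent to $R$.

The following theorem is our only input from Floer theory or holomorphic curves.

\begin{thm}[{\cite[Theorem 1.6 and Corollary 1.17]{Edt}}]\label{thm:spectral}
Let $\phi$ be monotone. There are an infinite set $\cD$ of positive integers and functions $c_d:C^\infty(M_\phi)\to\bR$, for $d\in\cD$, such that for all $H$ and $K$:
\begin{enumerate}
\item \emph{(Spectrality)} $c_d(H)\in\Spec_d(H)$.
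\item \emph{(Lipschitz bound)} $c_d(H)-c_d(K)\le d\max(H-K)$.
\item \emph{(Weyl law)} $\displaystyle\frac{c_d(H)-c_d(0)}{d}\longrightarrow\int_{M_\phi}H\,dt\wedge\omega_\phi$ as $d\to\infty$ in $\cD$.
\end{enumerate}
\end{thm}

In the notation of \cite{Edt}, our $c_d(H)$ and $\Spec_d(H)$ are $c_d^\phi(H,0)$ and $\Spec_d(H,0)$. Item (2) combines the shift, non-negativity and monotonicity properties listed there. These are the same three properties of PFH spectral invariants that \cite{Pra} takes from \cite{CGPZ}. We quote Edtmair's version because it is stated for all smooth functions on $M_\phi$.

\section{Supporting lemmas}\label{sec:lemmas}

\subsection{Nondegeneracy of one orbit}
We will only ever need to make a single orbit nondegenerate.

\begin{lem}\label{lem:nondeg}
Let $S$ be a simple periodic orbit of $\phi\in\Diff(\Sigma,\omega)$. There are Hamiltonian diffeomorphisms $\rho$, arbitrarily $C^\infty$-close to the identity, such that $S$ is a nondegenerate periodic orbit of $\phi\circ\rho$.
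\end{lem}

\subsection{Variation of spectral invariants}
In the next three lemmas, $\phi$ is monotone, $d\in\cD$, and all functions belong to $C^\infty(M_\phi)$. We write $\|\cdot\|$ for the $C^0$ norm. No nondegeneracy is assumed.

\begin{lem}[Constant spectrum]\label{lem:constant}
If $(H_s)_{s\in[0,s_0]}$ is a $C^0$-continuous path with $\Spec_d(H_s)\subset\Spec_d(H_0)$ for all $s$, then $c_d(H_s)$ is constant.
\end{lem}

\begin{lem}[Coboundaries]\label{lem:coboundary}
For all $H$, $u$ and $s\ge0$,
\[
c_d(H+sR_Hu)\le c_d(H)+\tfrac12\,d\,s^2\,\|X_u(R_Hu)\| .
\]
\end{lem}

These two lemmas serve only to prove the next one.

\begin{lem}[One-sided derivative]\label{lem:derivative}
Suppose that $\int_\gamma F\,dt<0$ for every closed orbit $\gamma$ of $R_H$ of period at most $d$. Then
\[
c_d(H+sF)\le c_d(H)+O(s^2)\qquad\text{as }s\to0^+ .
\]
\end{lem}

\section{Generic equidistribution}\label{sec:equi}

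\subsection{The main proposition}
Both theorems come from the following closing lemma for a single test function.

\begin{prop}\label{prop:main}
Let $\phi$ be monotone, $f\in C^\infty(\Sigma)$, $a<\int_\Sigma f\omega$ and $\delta>0$. For some $s\in[0,\delta]$, the map $\phi\circ\phi_f^s$ has a simple periodic orbit $S$ with $S(f)\ge a|S|$.
\end{prop}

\subsection{Proof of Theorems \ref{thm:generic} and \ref{thm:main}}
Let $\cX$ be either $\Diff(\Sigma,\omega)$ or the Hamiltonian isotopy class of a monotone map. In both cases, monotone maps are dense in $\cX$, and $\cX$ is closed under composition with Hamiltonian diffeomorphisms.

For $f\in C^\infty(\Sigma)$ with $\int f\omega>0$, let $\cU_f\subset\cX$ be the set of maps having a nondegenerate simple periodic orbit $S$ with $S(f)>0$. This set is open, because such orbits persist. It is also dense. Indeed, start from a monotone map, apply Proposition \ref{prop:main} with $0<a<\int f\omega$ and $\delta$ small, and then apply Lemma \ref{lem:nondeg} to the resulting orbit.

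Choose a countable set $\cF\subset C^\infty(\Sigma)$ which is dense in $C^0(\Sigma)$. The intersection of the sets $\cU_f$, over all $f\in\cF$ with $\int f\omega>0$, is residual. Fix $\phi$ in this intersection. The orbit sets of $\phi$ define a nonempty convex set of probability measures $\cO/|\cO|$ on $\Sigma$. Let $C$ be its weak-$*$ closure.

Suppose that the measure $\omega$ does not lie in $C$. The Hahn--Banach theorem gives a continuous function $f$ such that, after subtracting a constant,
\[
\sup_{\mu\in C}\int_\Sigma f\,d\mu<0<\int_\Sigma f\omega .
\]
These inequalities survive $C^0$-small changes of $f$, so we may take $f\in\cF$. Then $S(f)<0$ for every simple periodic orbit $S$ of $\phi$, which contradicts $\phi\in\cU_f$.

Hence $\omega\in C$. The weak-$*$ topology on probability measures is metrizable, so some sequence $\cO_N/|\cO_N|$ converges to $\omega$. \qed

\begin{rem}
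The proof of Theorem \ref{thm:main} in \cite{Pra} is phrased in terms of generic time-dependent Hamiltonians $H$, rather than generic maps $\phi\circ\phi^1_H$. That form follows too. The set of $H$ with $\phi\circ\phi_H^1\in\cU_f$ is open, and it is dense because composition with a short Hamiltonian flow is realized by a small change of $H$.
\end{rem}

\subsection{Proof of Proposition \ref{prop:main}}
Subtracting a constant from $f$ does not change its flow, so we may assume $a=0$ and $\int f\omega>0$. Choose a smooth function $\chi\ge0$, compactly supported in $(0,1)$, with integral $1$. Define $F\in C^\infty(M_\phi)$ by $F(t,x)=\chi(t)f(x)$.

The return map of $R_{sF}$ on the fiber $\{t=0\}$ is $\phi\circ\phi_f^s$. The function $f$ is constant along each trajectory of $R_{sF}$ in $[0,1]\times\Sigma$. So if a closed orbit $\gamma$ of $R_{sF}$ corresponds to the periodic orbit $S$ of $\phi\circ\phi_f^s$, then
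\[
\int_\gamma F\,dt=S(f).
\]

Suppose that the proposition fails. Then these integrals are negative for all $s\in[0,\delta]$. Fix $d\in\cD$, and consider the continuous function $h(s)=c_d(sF)$. By Lemma \ref{lem:derivative}, its upper right derivative is at most $0$ at every point of $[0,\delta)$. Thus, for each $\epsilon>0$, the largest $s\in[0,\delta]$ with $h(s)\le h(0)+\epsilon s$ must be $\delta$. It follows that $c_d(\delta F)\le c_d(0)$ for all $d\in\cD$. But the Weyl law gives
\[
\frac{c_d(\delta F)-c_d(0)}{d}\longrightarrow\delta\int_\Sigma f\omega>0,
\]
a contradiction. \qed

\subsection{Proof of Corollary \ref{cor:orbits}}
Let $\cO_N$ be equidistributed. After approximating the coefficients by rationals and rescaling, we may assume that they are integers. Each $\cO_N$ is then a finite list of orbits. Concatenate $n_1$ copies of the first list, $n_2$ copies of the second, and so on, where $n_N|\cO_N|\ge N|\cO_{N+1}|$. An initial segment of the resulting sequence consists of complete lists followed by at most one incomplete list. As the segment grows, the average of $f$ over the complete lists tends to $\int f\omega$, and the share of the total period taken by the incomplete list tends to $0$. \qed

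\section{Proofs of supporting lemmas}\label{sec:proofs}

\subsection{Proof of Lemma \ref{lem:nondeg}}
Write $S=\{x_1,\dots,x_k\}$, and take a Darboux chart centered at $x_1$ that contains no other point of $S$. Let $\rho_\theta$ be a Hamiltonian flow, supported in the chart, which near $x_1$ is the rotation $Q_\theta$ by the angle $\theta$. Then $S$ is an orbit of $\phi\circ\rho_\theta$, with linearized return map $AQ_\theta$, where $A=D\phi^k(x_1)$. Since $\det A=1$,
\[
\det(I-AQ_\theta)=2-\tr(AQ_\theta)=2-b_1\cos\theta-b_2\sin\theta
\]
for some constants $b_1,b_2$. This analytic function is not identically zero, so it is nonzero for all small $\theta\ne0$. \qed

\subsection{Proof of Lemma \ref{lem:constant}}
By Theorem \ref{thm:spectral}, $s\mapsto c_d(H_s)$ is a continuous function with values in $\Spec_d(H_0)$. It therefore suffices to know that $\Spec_d(H)$ has measure zero for every $H$. This is standard \cite{Iri15,Edt}, and we recall the argument.

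Take $\alpha$, $\beta$ and $W$ as in the definition of $\Spec_d(H)$. For each orbit $\gamma$ in $\alpha$ or $\beta$, of period $k$ say, choose a small disk in the fiber $\{t=0\}$ around a point of $\gamma$. For $x$ in this disk, form a loop $\gamma_x$ by following $R_H$ (for $\alpha$) or $R$ (for $\beta$) for time $k$, and then returning to $x$ along a short geodesic in the fiber. Dragging $W$ along with these loops makes the action a smooth function on a finite product of disks.

By \eqref{eq:variation}, this function is critical wherever all the loops $\gamma_x$ are closed trajectories. By Sard's theorem, its values at such points form a null set. Countably many such products account for all pairs $(\alpha,\beta)$. Changing $W$ adds to the action one of the countably many periods of $\omega_\phi$. So $\Spec_d(H)$ is null. \qed

\subsection{Proof of Lemma \ref{lem:coboundary}}
Let $g_s$ be the flow of $-X_u$, which preserves $dt$. Put
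\[
H_s=H+\int_0^s(R_Hu)\circ g_r\,dr .
\]
By \eqref{eq:contraction} and Cartan's formula, the Lie derivative of $\omega_H$ along $-X_u$ is $d(R_Hu)\wedge dt$. Hence $g_s^*\omega_H=\omega_{H_s}$. So the closed orbits of $R_{H_s}$ are exactly the images under $g_s^{-1}$ of those of $R_H$, with the same periods.

Let $\alpha$ be a sum of closed orbits of $R_H$, and set $\alpha_s=g_s^{-1}(\alpha)$. Keeping $\beta$ fixed in \eqref{eq:variation}, we obtain
\[
\frac{d}{ds}\cA_{H_s}(\alpha_s,W_s)=\int_{\alpha_s}(R_Hu)\circ g_s\,dt=\int_\alpha(R_Hu)\,dt=\int_\alpha du=0 .
\]
Thus $\Spec_d(H_s)=\Spec_d(H)$ for all $s$, and Lemma \ref{lem:constant} gives $c_d(H_s)=c_d(H)$. Finally,
\[
\|H_s-(H+sR_Hu)\|\le\int_0^s r\,\|X_u(R_Hu)\|\,dr=\tfrac12s^2\|X_u(R_Hu)\|,
\]
and the Lipschitz bound finishes the proof. \qed

\subsection{Proof of Lemma \ref{lem:derivative}}
Let $\Phi^r$ be the flow of $R_H$. The union $P$ of its closed orbits of period at most $d$ is compact, being the union of the fixed point sets of $\Phi^1,\dots,\Phi^d$. Put $T=d!$, and define smooth functions
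\[
\bar F=\frac1T\int_0^TF\circ\Phi^r\,dr,\qquad u=-\int_0^T\Big(1-\frac rT\Big)F\circ\Phi^r\,dr .
\]
Integration by parts gives $F=\bar F+R_Hu$. Every orbit in $P$ has period dividing $T$, so the hypothesis says that $\bar F<0$ on $P$. We can therefore choose a smooth function $B\ge\bar F$ that vanishes on an open neighborhood $U$ of $P$. Set $K_s=H+sB$.

For small $s$, every closed orbit of $R_{K_s}$ of period at most $d$ lies in $U$. Otherwise, letting $s\to0$ would produce a point of $P$ outside $U$. Since $K_s=H$ on $U$, these orbits are also orbits of $R_H$, with the same actions. Hence $\Spec_d(K_s)\subset\Spec_d(H)$ for small $s$, and Lemma \ref{lem:constant} gives $c_d(K_s)=c_d(H)$.

Since $R_{K_s}=R_H+sX_B$, we have for $s\ge0$
\[
H+sF\le K_s+sR_Hu=K_s+sR_{K_s}u-s^2X_Bu .
\]
Now apply the Lipschitz bound, and then Lemma \ref{lem:coboundary} at $K_s$. As $\|X_u(R_{K_s}u)\|$ stays bounded when $s\to0$, we conclude that
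\[
c_d(H+sF)\le c_d(K_s+sR_{K_s}u)+O(s^2)\le c_d(K_s)+O(s^2)=c_d(H)+O(s^2).
\]
This proves the lemma. \qed

\end{document}
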